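\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\cl}{cl}

\title[Minor-Closed, Dual-Closed Classes]{The Largest Minor-Closed,
Dual-Closed Class of Transversal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the largest class of transversal matroids that is
  closed under minors and duals.  A matroid belongs to it if and only
  if it and its dual are transversal and neither has a crown, which is
  a certain cyclic arrangement of connected sets through a common
  element.  We deduce that the Tutte polynomial can be computed in
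  polynomial time on every minor-closed, dual-closed class of
  transversal matroids, and that membership in the largest such class
  can be tested in polynomial time.  In contrast, we show that it is
  coNP-hard to decide whether all minors of a transversal matroid are
  transversal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{multi}, Bonin and Gim\'enez extend the class of lattice path
matroids~\cite{lpm1,lpm2} to the class of multi-path matroids and show
that three properties survive: the class is closed under minors, it is
closed under duals, and its Tutte polynomials can be computed in
polynomial time.  The class of all transversal matroids has neither
closure property, and its Tutte polynomials are $\#$P-hard to
compute~\cite{cpv}.  This paper shows that, for any class of
transversal matroids, the first two properties imply the third.  We
prove this by characterizing the matroids that can belong to such a
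class.

Section~\ref{sec:def} defines the largest minor-closed class $\TT$ of
transversal matroids and the largest minor-closed, dual-closed class
$\HH$.  Earlier work has produced particular subclasses.  Besides
multi-path matroids, $\HH$ contains the matroids of cyclic width at
most two of Bonin and de Mier~\cite{cyclic}.  The class $\TT$ also
contains bicircular matroids~\cite{matthews} and the path-circular
matroids of Toft~\cite{toft}, whose work was motivated by the problem
of finding $\TT$.  Single-element contractions of transversal matroids
are studied in~\cite{bastida,toft}.  Section~\ref{sec:def} also
introduces crowns, which turn out to be the obstructions for $\HH$.

Sections~\ref{sec:null} and~\ref{sec:crowns} prove the main result,
Theorem~\ref{thm:main}: a matroid $M$ is in $\HH$ if and only if $M$
and $M^*$ are transversal and neither has a crown.  Sufficiency rests
on merging the sets of a presentation along a tree, as is done for
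paths in~\cite[Lemma~3.4]{multi} and for trees in~\cite{toft}.
Necessity is the harder direction.  It uses a property of the null
space of a generic matrix, which we prove by differentiating with
respect to the entries.  One consequence of the theorem is that $\HH$
has $2^{\Theta(n^2)}$ nonisomorphic members on $n$ elements, of which
only $2^{O(n)}$ are multi-path matroids.

Section~\ref{sec:tutte} shows that a matroid of rank $r$ in $\HH$ has
$O(r^3)$ connected flats with more than one element.  From this we
obtain a polynomial-time algorithm for its Tutte polynomial
(Theorem~\ref{thm:tutte}).  The algorithms
of~\cite{lpm1,multi,morton} work with a diagram of lattice paths; the
one given here starts from an arbitrary presentation.

The last section treats recognition.  Membership in $\HH$ can be
decided in polynomial time (Theorem~\ref{thm:recognize}), whereas
membership in $\TT$ is coNP-hard (Theorem~\ref{thm:hard}).  Thus,
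unless $\mathrm{NP}=\mathrm{coNP}$, no description of $\TT$ can supply
certificates of membership that are checkable in polynomial time.

We now fix terminology, which otherwise follows~\cite{ox}.  A matroid
$M$ has ground set $E$, size $n$, rank $r$, and nullity $m$.  The
nullity $|X|-r(X)$ of a subset $X$ is written $\eta(X)$.  A set is
\emph{cyclic} if it is a union of circuits.  A nonempty set $X$ is
\emph{connected} if $M|X$ is, and the \emph{components} of a set $X$
are those of $M|X$.  In a loopless matroid, closures of connected sets
are connected and components of flats are flats.  We call $M$
\emph{bitransversal} if $M$ and $M^*$ are transversal.  We use the
following standard facts about a transversal matroid $M$
(see~\cite{bw,brualdi}).  Its deletions are transversal.  Any
presentation can be reduced to one with exactly $r$ sets by keeping
the sets used in a maximum matching; \emph{all our presentations have
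exactly $r$ sets}.  The complement of each set in a presentation is a
flat, and some presentation consists of cocircuits.  We write $[k]$
for $\{1,2,\ldots,k\}$.

\section{Basic Definitions}\label{sec:def}

This section defines the two classes we study and the notion of a
crown, records a test for presentations, and gives examples.

\begin{dfn}
  The class $\TT$ consists of the matroids all of whose minors are
  transversal.  The class $\HH$ consists of the matroids all of whose
  minors are bitransversal.
\end{dfn}

Every minor-closed class of transversal matroids lies in $\TT$, and
every minor-closed, dual-closed class of transversal matroids lies in
$\HH$.  Each of $\TT$ and $\HH$ is itself a class of the respective
type.

\begin{dfn}\label{def:crown}
  A \emph{crown} of $M$ is a sequence $K_1,K_2,\ldots,K_k$ of
  connected sets, with $k\geq 3$ and with subscripts read modulo $k$,
  such that
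  \begin{itemize}
  \item[(1)] some element is in all of the sets $K_i$, and
  \item[(2)] $K_l\subseteq\cl(K_i\cup K_{i+1})$ only if $l$ is $i$ or
    $i+1$.
  \end{itemize}
\end{dfn}

Condition (2) is equivalent to the existence of flats
$G_1,G_2,\ldots,G_k$ for which
\begin{equation}\label{eq:crown}
  K_l\subseteq G_i \quad\text{if and only if}\quad l\in\{i,i+1\}.
\end{equation}
This pattern of containments is what is called a crown in the theory
of ordered sets~\cite{kr}.  Note that each $K_i$ has at least two
elements, since $G_{i+1}$ contains the common element but not $K_i$.
Note also that a crown of a restriction of $M$ is a crown of $M$.

The following form of Hall's theorem is used throughout.

\begin{lemma}\label{lem:pres}
  Let $M$ be a matroid of rank $r$ and nullity $m$.
  \begin{itemize}
  \item[(1)] A set system $(A_1,\ldots,A_r)$ is a presentation of $M$
    if and only if each subset $X$ of $E$ meets at least $r(X)$ of its
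    sets, with equality when $X$ is cyclic.
  \item[(2)] A set system $(B_1,\ldots,B_m)$ is a presentation of
    $M^*$ if and only if each subset $X$ of $E$ contains at most
    $\eta(X)$ of its sets, with equality when $X$ is a flat of $M$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $s(X)$ be the number of sets $A_i$ that meet $X$.  If the
  condition in (1) holds, then independent sets satisfy Hall's
  condition and circuits violate it, so we have a presentation.
  Conversely, for a presentation, K\"onig's theorem gives
  $r(X)=\min_{Y\subseteq X}\bigl(s(Y)+|X-Y|\bigr)$.  If $Y$ attains
  the minimum, then the elements of $X-Y$ are isthmuses of $M|X$, so
  $Y=X$ when $X$ is cyclic.  Part (2) is part (1) for $M^*$, since
  $E-X$ has rank $m-\eta(X)$ in $M^*$ and is cyclic in $M^*$ precisely
  when $X$ is a flat of $M$.
\end{proof}

In particular, each cyclic hyperplane of a transversal matroid is the
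complement of a set in any presentation, so there are at most $r$
cyclic hyperplanes.

\bigskip

\noindent {\sc Example 1}.  Consider the graph formed by three
triangles that share one edge $x$.  Its cycle matroid is a fundamental
transversal matroid and so is bitransversal.  The three triangles form
a crown.  Deleting $x$ gives $M(K_{2,3})$, whose dual is not
transversal since it has rank $2$ and three cyclic hyperplanes.

\bigskip

\noindent {\sc Example 2}.  The connected flats of a loopless
multi-path matroid are arcs of a circle~\cite[Section~6]{multi}.
Pairwise incomparable arcs through a common element are linearly
ordered by their first elements, and the union of two of them contains
all that lie between.  Any cyclic listing of three or more such arcs
has two consecutive terms that are not adjacent in this order, so
there is no crown.  Condition (1) of Definition~\ref{def:crown}
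matters here: the three components of the lattice path matroid
$U_{1,2}\oplus U_{1,2}\oplus U_{1,2}$ satisfy condition~(2).

\bigskip

\noindent {\sc Example 3}.  Let $n=8s$ with $s\geq 2$, and let
$H_1,\ldots,H_s$ be $4s$-subsets of $[n]$, any two of which share at
most $3s$ elements.  Let $M$ be the sparse paving matroid of rank $4s$
that has these sets as its circuit-hyperplanes.  By
Lemma~\ref{lem:pres}, the sets $[n]-H_i$ together with $3s$ copies of
$[n]$ form a presentation of $M$.  The dual has the same form, so $M$
is bitransversal.  A connected set with at least two elements spans a
hyperplane or $[n]$, so in a crown $K_1\cup K_2$ would be spanning,
which is impossible.  Thus neither $M$ nor $M^*$ has a crown.

\section{Null Spaces of Generic Matrices}\label{sec:null}

This section translates presentations of $M^*$ into linear algebra.
Its main lemma will allow us to compare presentations of $M^*$ and
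$(M\del x)^*$ inside a single vector space.

Let a matrix $Q$ represent $M$ over a field $\FF$.  For
$X\subseteq E$, let $\FF^X$ be the space of vectors in $\FF^E$ whose
supports lie in $X$, and set
$$N(X)=\{v\in\FF^X\,:\,Qv=0\}.$$
Thus $N(X)$ has dimension $\eta(X)$, we have
$N(X\cap Y)=N(X)\cap N(Y)$, and the support of each vector in $N(E)$
is cyclic.  An \emph{adapted basis} for $Q$ is a basis of $N(E)$ that
contains a basis of $N(F)$ for every flat $F$ of $M$.

The \emph{generic matrix} of a presentation $(A_1,\ldots,A_r)$ has an
indeterminate $z_{ie}$ in position $(i,e)$ if $e$ is in $A_i$, and $0$
otherwise.  It represents the transversal matroid over the field of
rational functions in these indeterminates with rational coefficients.

\begin{lemma}\label{lem:adapted}
  A set system is a presentation of $M^*$ if and only if it consists
  of the supports of the vectors in an adapted basis for some
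  representation of $M$.
\end{lemma}

\begin{proof}
  The supports of an adapted basis satisfy the condition in part (2)
  of Lemma~\ref{lem:pres}.  Conversely, the rows of the generic matrix
  of a presentation of $M^*$ form a basis of the null space of some
  representation of $M$.  For a flat $F$, exactly $\eta(F)$ of these
  rows are in $N(F)$, so this basis is adapted.
\end{proof}

Even when $M^*$ is transversal, a given representation of $M$ need not
have an adapted basis.  We now show that a generic matrix of $M$ does.

\begin{lemma}\label{lem:generic}
  If $M$ is bitransversal, then the generic matrix $Q$ of any
  presentation $(A_1,\ldots,A_r)$ of $M$ has an adapted basis.
\end{lemma}

\begin{proof}
  Take a presentation $(B_1,\ldots,B_m)$ of $M^*$ by circuits of $M$,
  and let $b_j$ span the one-dimensional space $N(B_j)$.  By
  Lemma~\ref{lem:pres}, it suffices to show that $b_1,\ldots,b_m$ are
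  linearly independent.  Assume they are not.  Let $F$ be a minimal
  flat for which the vectors indexed by
  $J_0=\{j:B_j\subseteq F\}$ are dependent.  Let
  $I=\{i:A_i\cap F\ne\emptyset\}$ and, for $i$ in $I$, let
  $$Z_i=\{j\in J_0\,:\,B_j\cap A_i=\emptyset\}.$$
  Since $F-A_i$ is a smaller flat than $F$, the set $Z_i$ indexes a
  basis of $N(F-A_i)$.  Likewise $Z_i\cap Z_h$ indexes a basis of
  $N\bigl(F-(A_i\cup A_h)\bigr)$, which is
  $N(F-A_i)\cap N(F-A_h)$.  Therefore
  \begin{equation}\label{eq:two}
    \text{the vectors $b_j$ with $j\in Z_i\cup Z_h$ are independent,
      for all $i,h\in I$.}
  \end{equation}

  For $J\subseteq J_0$, let $D(J)$ be the space of all $\lambda$ in
  $\FF^{J_0}$ that are supported in $J$ and satisfy
  $\sum_j\lambda_jb_j=0$.  The set $J_0$ has the properties
  \begin{equation}\label{eq:sat}
    D(J)\ne 0 \qquad\text{and}\qquad D(J\cup Z_i)=D(J)
    \ \text{ for all } i\in I.
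  \end{equation}
  Fix a minimal subset $J$ of $J_0$ with these properties.  By
  minimality, each element of $J$ is in the support of some member of
  $D(J)$.  We first prove the following claim.
  \begin{quote}
    \emph{Fix $i$ in $I$ and scalars $\gamma_j$ for $j$ in $J-Z_i$.
      If $\sum_{j\in J-Z_i}\gamma_j\lambda_jb_j$ is in $N(F-A_i)$ for
      every $\lambda$ in $D(J)$, then the scalars $\gamma_j$ are all
      equal.}
  \end{quote}
  Let $P$ be the space of all $\nu$ in $\FF^{J-Z_i}$ for which
  $\sum_j\nu_jb_j$ is in $N(F-A_i)$.  Thus $P$ consists of the
  restrictions to $J-Z_i$ of the members of $D(J\cup Z_i)$, that is,
  of $D(J)$.  The hypothesis says that $P$ is closed under
  coordinatewise multiplication by $\gamma$, and hence by any
  polynomial in $\gamma$.  If $\gamma$ is not constant, then we can
  partition $J-Z_i$ into nonempty sets $T$ and $T'$, where $T$ is a
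  level set of $\gamma$.  By interpolation, $P$ is closed under
  multiplication by the indicator functions of $T$ and $T'$.

  We show that $J-T'$ then satisfies~(\ref{eq:sat}), contrary to the
  choice of $J$.  Some $\lambda$ in $D(J)$ is not identically zero on
  $T$, and some member of $D(J)$ agrees with $\lambda$ on $T$ and
  vanishes on $T'$.  Thus $D(J-T')\ne 0$.  Now let $h$ be in $I$ and
  let $\mu$ be in $D\bigl((J-T')\cup Z_h\bigr)$.  By~(\ref{eq:sat}),
  $\mu$ is in $D(J)$, so some $\mu'$ in $D(J)$ agrees with $\mu$ on
  $T'$ and vanishes on $T$.  The support of $\mu'$ lies in
  $Z_i\cup Z_h$, so $\mu'=0$ by~(\ref{eq:two}).  Hence $\mu$ is in
  $D(J-T')$.  This proves the claim.

  Let $U$ be the span of the vectors $b_j$ with $j\in J$, and let $X$
  be the union of the corresponding circuits $B_j$.  By
  Lemma~\ref{lem:pres}, we have $\dim U<|J|\leq\eta(X)$.  We reach a
  contradiction by showing that every linear functional $\xi$ on
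  $\FF^E$ that vanishes on $U$ also vanishes on $N(X)$.

  Let $\varepsilon_1,\ldots,\varepsilon_r$ be the standard basis of
  $\FF^r$.  The circuit $B_j$ meets exactly $r(B_j)$ of the sets
  $A_i$, so its columns span the same space as the corresponding
  vectors $\varepsilon_i$.  Thus, for $i$ in $I$ and $j$ in $J-Z_i$,
  there is a vector $u_{ij}$ in $\FF^{B_j}$ with
  $Qu_{ij}=\varepsilon_i$.  For fixed $j$, these vectors together with
  $b_j$ form a basis of $\FF^{B_j}$.

  Fix $i$ in $I$ and $e$ in $A_i$, and let $\partial$ be
  differentiation with respect to $z_{ie}$, applied coordinatewise.
  The vector $\partial b_j$ is in $\FF^{B_j}$, and differentiating
  $Qb_j=0$ gives $Q\,\partial b_j=-b_j(e)\varepsilon_i$.  Hence, modulo
  $b_j$, the vector $\partial b_j$ is $-b_j(e)u_{ij}$ if $j$ is in
  $J-Z_i$, and is $0$ if $j$ is in $J\cap Z_i$.  For $\lambda$ in
  $D(J)$, differentiating $\sum_j\lambda_jb_j=0$ shows that
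  $\sum_j\lambda_j\,\partial b_j$ is in $U$.  Applying $\xi$ gives
  $$\sum_{j\in J-Z_i}\xi(u_{ij})\,\lambda_j\,b_j(e)=0.$$
  This holds for all $e$ in $A_i$, so
  $\sum_{j\in J-Z_i}\xi(u_{ij})\lambda_jb_j$ is in $N(F-A_i)$.  By the
  claim, there is a scalar $c_i$ with $\xi(u_{ij})=c_i$ for all $j$ in
  $J-Z_i$.

  The functional $v\mapsto\sum_{i\in I}c_i\,(Qv)_i$ therefore agrees
  with $\xi$ on our basis of $\FF^{B_j}$, for each $j$ in $J$, and so
  on all of $\FF^X$.  Thus $\xi$ vanishes on $N(X)$, as needed.
\end{proof}

\section{Minors, Duals, and Crowns}\label{sec:crowns}

This section proves the characterization of $\HH$.  We treat
sufficiency first.

A \emph{special cycle} in a set system on a finite set $T$ consists of
elements $j_1,\ldots,j_k$ of $T$ and members $S_1,\ldots,S_k$ of the
system, with $k\geq 3$, such that $j_l$ is in $S_i$ if and only if $l$
is $i$ or $i+1$ modulo $k$.  Set systems with no special cycle are
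called \emph{totally balanced}.  We use the following known
result~\cite{lehel}: for any totally balanced set system on a nonempty
set $T$, there is a tree with vertex set $T$ in which each nonempty
member of the system induces a subtree.  The way the tree is used
below is due to Toft~\cite[Theorem~1.2]{toft}.

\begin{lemma}\label{lem:suff}
  If $M^*$ is transversal and $M$ has no crown, then the dual of every
  minor of $M$ is transversal.
\end{lemma}

\begin{proof}
  Having a transversal dual is preserved by contraction, and having no
  crown is preserved by deletion, so it suffices to show that
  $(M\del x)^*$ is transversal for each $x$ in $E$.

  Take a presentation $(B_1,\ldots,B_m)$ of $M^*$ by circuits of $M$.
  By Lemma~\ref{lem:adapted}, some representation of $M$ has an
  adapted basis $b_1,\ldots,b_m$ with these supports.  Let
  $T=\{j:x\in B_j\}$ and scale so that $b_j(x)=1$ for $j$ in $T$.  For
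  each flat $F$, let $T_F=\{j\in T:B_j\subseteq F\}$.  A special cycle
  among the sets $T_F$ would give a crown
  $B_{j_1},\ldots,B_{j_k}$.  Thus there is a tree on $T$ (empty if $T$
  is) in which each nonempty set $T_F$ induces a subtree.

  Consider the vectors $b_j$, for $j\notin T$, and $b_j-b_h$, for the
  edges $jh$ of the tree.  They are independent and lie in $N(E-x)$.
  For a flat $F$, the space $N(F-x)$ consists of those linear
  combinations of the vectors $b_j$ with $B_j\subseteq F$ in which the
  coefficients indexed by $T_F$ sum to zero.  This space is spanned by
  the listed vectors that it contains, since $T_F$ is empty or induces
  a subtree.  The flats of $M\del x$ are the sets $F-x$, so we have an
  adapted basis for a representation of $M\del x$, and
  Lemma~\ref{lem:adapted} applies.
\end{proof}

One might hope to prove necessity by showing that such a tree must
exist whenever $M^*$ and $(M\del x)^*$ are transversal.  The next
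example shows that this is false.  (It also shows that the ``only if''
assertion of~\cite[Theorem~1.1]{toft} does not hold in general.)

\bigskip

\noindent {\sc Example 4}.  Let $E$ consist of $x$ and three disjoint
$3$-sets $L_1,L_2,L_3$, and let $M^*$ have the presentation
$(L_1\cup x,\,L_2\cup x,\,L_3\cup x,\,E)$.  The union of any two of
the first three sets is a flat of $M$ that contains no other set of
the presentation, so the tree would have to contain a triangle.
However, $M^*/x$ consists of three disjoint $3$-point lines in the
plane, and it has the presentation
$(L_1\cup L_2,\,L_1\cup L_3,\,L_2\cup L_3)$.

\bigskip

The matroid $M$ in Example 4 is not transversal.  For matroids in
$\HH$, Lemma~\ref{lem:generic} rules out this behavior.

In the next proof, an \emph{ear} of a connected set $W$ is a subset
$X$ of $E-W$ that is independent in $M$ and is a circuit of $M/W$.
In that case $X\cup Y$ is a circuit for some nonempty subset $Y$ of
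$W$, so $W\cup X$ is connected.

\begin{lemma}\label{lem:nec}
  No matroid in $\HH$ has a crown.
\end{lemma}

\begin{proof}
  Let $M$ be a counterexample with as few elements as possible, and
  let $K_1,\ldots,K_k$ be a crown of $M$ with $k$ as small as
  possible.  Let $x$ be a common element, which is neither a loop nor
  an isthmus, and let the flats $G_1,\ldots,G_k$
  satisfy~(\ref{eq:crown}).  Let $W$ be the component of
  $G_1\cap\cdots\cap G_k$ that contains $x$.  Fix a presentation of
  $M$.

  \smallskip

  \emph{Step 1.  A connected set $K$ that contains $x$ and lies in
    three of the flats $G_i$ is contained in $W$.}

  It suffices to show that $K$ lies in all of the flats.  If not, let
  $G_{a+1},\ldots,G_{b-1}$ be a maximal run of cyclically consecutive
  flats that do not contain $K$.  This run has between $1$ and $k-3$
  terms.  The sets $K,K_{a+1},\ldots,K_b$ and the flats
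  $G_a,G_{a+1},\ldots,G_b$ then have the pattern in~(\ref{eq:crown}).
  This gives a crown of length $b-a+1$, which is between $3$ and
  $k-1$, contrary to the choice of $k$.

  \smallskip

  \emph{Step 2.  The set $W$ is $\{x\}$.}

  Assume $|W|\geq 2$.  The set $K_i\cup W$ is connected and properly
  contains $W$, so there is a minimal subset $X_i$ of $K_i-W$ with
  $r(X_i\cup W)<r(X_i)+r(W)$.  By minimality, $X_i$ is an ear of $W$.
  The connected set $W\cup X_i$ lies in $G_{i-1}$ and $G_i$ and so, by
  Step 1, in none of the other flats.  Thus
  \begin{equation}\label{eq:ears}
    X_l\subseteq G_i \quad\text{if and only if}\quad l\in\{i,i+1\}.
  \end{equation}
  For $f$ in $W$, the sets $G_i-f$ are flats of both $M\del f$ and
  $M/f$.  If, in one of these minors, $W-f$ is connected and each
  $X_i$ is an ear of $W-f$, then, by~(\ref{eq:ears}), the sets
  $(W-f)\cup X_i$ form a crown of that minor.  This would contradict
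  the choice of $M$, so it suffices to find such an element $f$.

  If $W-f$ is connected in $M$ for some $f$ in $W$, then $M\del f$ has
  the required properties since $W-f$ spans $W$.  Assume there is no
  such $f$.  Then $r(W)\geq 2$ and, by Tutte's
  theorem~\cite[Theorem~4.3.1]{ox}, $W-f$ is connected in $M/f$ for
  every $f$ in $W$.  Some $f$ in $W$ is in at least two sets of the
  presentation, for otherwise $M|W$ would be a direct sum of matroids
  of rank $1$.  We claim that each $X_i$ is independent in $M/f$, and
  hence is an ear of $W-f$ in $M/f$.  If not, then $X_i\cup f$
  contains a circuit $C$, and $f$ is in $C$.  Now $C-f$ is dependent
  in $M/W$, so $C=X_i\cup f$.  The sets $C$, $W$, and $C\cup W$ are
  cyclic, so, by Lemma~\ref{lem:pres}, the number of sets of the
  presentation that meet both $C$ and $W$ is
  $$r(C)+r(W)-r(C\cup W)=|X_i|-\bigl(|X_i|-1\bigr)=1.$$
  This contradicts the choice of $f$ and completes Step 2.

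  \smallskip

  \emph{Step 3.  The final contradiction.}

  Let $Q$ be the generic matrix of the presentation.  Removing column
  $x$ gives the generic matrix of a presentation of $M\del x$, and for
  $X\subseteq E-x$ the two matrices give the same space $N(X)$.  Both
  $M$ and $M\del x$ are bitransversal, so, by
  Lemma~\ref{lem:generic}, both matrices have adapted bases.

  Each $K_i$ contains a circuit through $x$, so there is a vector
  $v_i$ in $N(K_i)$ with $v_i(x)=1$.  The vector $d_i=v_i-v_{i+1}$ is
  in $N(G_i-x)$, and $d_1+\cdots+d_k=0$.  The spaces $N(G_i-x)$ are
  spanned by subsets of the adapted basis for $M\del x$, so
  intersection distributes over their sums.  Hence
  \begin{equation}\label{eq:distrib}
    d_1\ \in\ N(G_1-x)\cap\sum_{i=2}^k N(G_i-x)
    \ =\ \sum_{i=2}^k N\bigl((G_1\cap G_i)-x\bigr).
  \end{equation}

  Now let $b_1,\ldots,b_m$ be an adapted basis for $Q$.  Define a
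  linear functional $\phi$ on $N(E)$ by setting $\phi(b_j)=b_j(x)$ if
  $b_j$ is in $N(G_1\cap G_k)$, and $\phi(b_j)=0$ otherwise.  Thus
  $\phi(v)=v(x)$ for all $v$ in $N(G_1\cap G_k)$.  For $1<i<k$, the
  functional $\phi$ vanishes on $N(G_1\cap G_i)$.  Indeed, if $b_j$
  were in this space and $\phi(b_j)\ne 0$, then the support of $b_j$
  would contain a circuit through $x$ that lies in $G_1$, $G_i$, and
  $G_k$, contrary to Steps 1 and 2.  It follows that $\phi$ vanishes
  on each summand on the right side of~(\ref{eq:distrib}), so
  $\phi(d_1)=0$.  However, $K_1\subseteq G_1\cap G_k$ and
  $K_2\subseteq G_1\cap G_2$, so $\phi(v_1)=1$ and $\phi(v_2)=0$.
  This gives $\phi(d_1)=1$, which is the desired contradiction.
\end{proof}

Applying Lemmas~\ref{lem:suff} and~\ref{lem:nec} to both $M$ and $M^*$
gives the main result.

\begin{thm}\label{thm:main}
  A matroid $M$ belongs to some minor-closed, dual-closed class of
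  transversal matroids, that is, $M$ is in $\HH$, if and only if $M$
  and $M^*$ are transversal and neither has a crown.
\end{thm}

In particular, the matroids of Example 3 are in $\HH$.  The
probability that two random $4s$-subsets of $[8s]$ share more than
$3s$ elements is exponentially small in $s$, so almost all of the
$\binom{8s}{4s}^s$ choices of $H_1,\ldots,H_s$ are allowed.  Since
adding loops preserves membership, $\HH$ has at least
$2^{(1/8-o(1))n^2}$ nonisomorphic members on $n$ elements.  For
comparison, there are at most $2^{n^2}$ transversal matroids on $[n]$.
There are only $2^{O(n)}$ nonisomorphic multi-path matroids, since an
antichain of arcs is determined by its set of first elements, its set
of last elements, and any one of its arcs.

\section{Tutte Polynomial}\label{sec:tutte}

In this section we show that the Tutte polynomial
$$t(M;x,y)=\sum_{A\subseteq E}(x-1)^{r-r(A)}(y-1)^{\eta(A)}$$
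of a matroid in $\HH$ can be computed in polynomial time from a
presentation.  We bound the number of connected flats, show how to
list them, and then compute the polynomial from the list.  We call a
connected flat \emph{nontrivial} if it has at least two elements.
Ranks, closures, and components can be found from a presentation in
polynomial time by bipartite matching.

A nontrivial connected flat of a multi-path matroid is an arc, and so
has two ends.  The next lemma is the counterpart of this fact for
$\HH$.

\begin{lemma}\label{lem:few}
  Let $(A_1,\ldots,A_r)$ be a presentation of a loopless matroid $M$
  that has no crown.  Each nontrivial connected flat of $M$ is a
  component of a set obtained from $E$ by removing at most two of the
  sets $A_i$.  In particular, there are at most $2r^3$ such flats.
\end{lemma}

\begin{proof}
  For $I\subseteq[r]$, let $F_I$ be the flat
  $E-\bigcup_{i\in I}A_i$.  A nontrivial connected flat $K$ is cyclic,
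  so it meets exactly $r(K)$ of the sets $A_i$.  If $I_0$ indexes the
  others, then $F_{I_0}$ contains $K$ and has rank at most $r(K)$, so
  $F_{I_0}=K$.  Thus there is a minimal set $I$ for which $K$ is a
  component of $F_I$.  For $i$ in $I$, let $K_i$ be the component of
  $F_{I-i}$ that contains $K$.  By minimality $K_i\ne K$, so $K_i$
  meets $A_i$.  On the other hand, $K_h$ lies in the flat $E-A_i$ for
  all $h$ in $I-i$.  Any three of the sets $K_i$ would therefore form
  a crown, so $|I|\leq 2$.  Each set $F_I$ has at most $r$ components,
  and $r\bigl(1+r+\binom r2\bigr)\leq 2r^3$.
\end{proof}

\begin{lemma}\label{lem:list}
  Given a presentation of a loopless matroid $M$ of rank $r$, we can,
  in polynomial time, either list the nontrivial connected flats of
  $M$ or conclude that there are more than $2r^3$ of them.
\end{lemma}

\begin{proof}
  Start the list with the nontrivial components of $E$.  For each
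  listed flat $K$ and each set $A_i$ of the presentation, add the
  nontrivial components of the flat $K-A_i$ that are not yet listed.
  Stop if the list has more than $2r^3$ members.  Assume this does not
  happen.  Let $F$ be a nontrivial connected flat and let $K$ be a
  minimal listed flat that contains $F$.  If $F\ne K$, then
  $r(F)<r(K)$, so some $A_i$ meets $K$ but not $F$.  A component of
  $K-A_i$ then contains $F$, contrary to the choice of $K$.  Thus $F$
  is listed.
\end{proof}

Eberhardt~\cite{eberhardt} computes the Tutte polynomial by a
recursion over the lattice of cyclic flats.  That lattice can be
exponentially large even for lattice path matroids, so we pass to
logarithms, in which only connected sets contribute.  This device is
classical for graphs (see Tutte~\cite{tutte} and Biggs~\cite{biggs})
and is used algorithmically by Patel and Regts~\cite{pr}.

\begin{lemma}\label{lem:log}
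  Given the connected flats of a loopless matroid $M$ and their ranks,
  we can compute $t(M;x,y)$ in time polynomial in $n$ and the number
  of these flats.
\end{lemma}

\begin{proof}
  Set $w(A)=u^{r(A)}v^{\eta(A)}$ and $R(X)=\sum_{A\subseteq X}w(A)$.
  It suffices to find $R(E)$.  In $\mathbb{Q}[[u,v]]$ we have
  $$\log R(X)=\sum_{s\geq 1}\frac{(-1)^{s-1}}{s}
  \sum_{(Y_1,\ldots,Y_s)}w(Y_1)\cdots w(Y_s),$$
  where $Y_1,\ldots,Y_s$ range over the nonempty subsets of $X$.  Let
  $\psi(Y)$ be the sum of the terms for which
  $Y_1\cup\cdots\cup Y_s=Y$.  Then
  $\log R(X)=\sum_{Y\subseteq X}\psi(Y)$, and $u^{r(Y)}$ divides
  $\psi(Y)$ since rank is subadditive.  If $M|Y$ is the direct sum of
  its restrictions to nonempty sets $Y'$ and $Y''$, then M\"obius
  inversion gives
  $$\psi(Y)=\sum_{X\subseteq Y}(-1)^{|Y-X|}
  \bigl(\log R(X\cap Y')+\log R(X\cap Y'')\bigr)=0.$$
  For a connected flat $K$, let $\Psi(K)$ be the sum of $\psi(Y)$ over
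  the connected sets $Y$ whose closure is $K$.  Thus $u^{r(K)}$
  divides $\Psi(K)$ and, for every flat $F$,
  \begin{equation}\label{eq:log}
    \log R(F)=\sum_{K\subseteq F}\Psi(K),
  \end{equation}
  where the sum is over connected flats.

  We compute $\Psi(F)$ for the connected flats $F$ in order of
  increasing rank.  By~(\ref{eq:log}),
  $$R(F)\equiv\exp\Bigl(\sum_{K\subsetneq F}\Psi(K)\Bigr)
  \pmod{u^{r(F)}}.$$
  This gives the coefficient of $u^iv^j$ in $R(F)$ whenever $i<r(F)$.
  The coefficients with $i=r(F)$ follow, since the coefficients of the
  terms of total degree $d$ sum to $\binom{|F|}{d}$.  Knowing $R(F)$,
  we get $\Psi(F)$ from~(\ref{eq:log}).  A last application
  of~(\ref{eq:log}) gives $R(E)$.

  Throughout, terms of total degree greater than $n$ can be discarded.
  Each remaining coefficient in a sum of distinct series $\Psi(K)$ is
  a sum of at most $(2n)^n$ numbers $\pm 1/s$ with $s\leq n$, so it
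  has $O(n\log n)$ bits.  Each exponential or logarithm takes at most
  $n$ multiplications of truncated series, so the whole computation
  takes polynomial time.
\end{proof}

Loops can be removed at the cost of a factor of $y$ each, and the
connected flats with one element are easy to find.  Thus
Lemma~\ref{lem:nec} and the three lemmas above yield the following
theorem.

\begin{thm}\label{thm:tutte}
  There is a polynomial-time algorithm that, given a presentation of a
  transversal matroid $M$, either computes $t(M;x,y)$ or correctly
  reports that $M$ is not in $\HH$.  In particular, the Tutte
  polynomial can be computed in polynomial time on every minor-closed,
  dual-closed class of transversal matroids.
\end{thm}

Neither closure property suffices alone.  Bicircular matroids are in
$\TT$, and their Tutte polynomials are $\#$P-hard to
compute~\cite{gn}.  Fundamental transversal matroids form a
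dual-closed class, and counting their bases is also $\#$P-hard.  To
see this, add $s$ new elements to each set in a presentation of an
arbitrary transversal matroid $M$, using different elements for
different sets.  For $s\geq 1$ the resulting matroid is fundamental.
Its number of bases is a polynomial in $s$ of degree at most $r$, so
interpolation gives the value at $s=0$.  That value is the number of
bases of $M$, which is $\#$P-hard to compute~\cite{cpv}.

\section{Recognition}\label{sec:recognition}

This last section compares the problems of recognizing the members of
$\HH$ and of $\TT$.  For $\HH$, all of the conditions in
Theorem~\ref{thm:main} can be checked on the short lists of flats that
Lemma~\ref{lem:list} provides.  The function $\alpha$ in the proof is
that of Mason~\cite{mason}.

\begin{thm}\label{thm:recognize}
  Given a presentation of a transversal matroid $M$, we can decide in
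  polynomial time whether $M$ is in $\HH$.
\end{thm}

\begin{proof}
  Loops and isthmuses do not affect membership, so assume there are
  none.  Apply Lemma~\ref{lem:list} to $M$.  If there are more than
  $2r^3$ nontrivial connected flats, then $M$ is not in $\HH$ by
  Lemmas~\ref{lem:nec} and~\ref{lem:few}.  Otherwise we have the list
  $\KK$ of these flats.

  Define $\alpha$ on $\KK$ recursively by
  $\sum_{K'\subseteq K}\alpha(K')=\eta(K)$.  If $M^*$ is transversal,
  then it has a presentation by circuits of $M$.  By
  Lemma~\ref{lem:pres}, the closures of these circuits also form a
  presentation, in which each $K$ in $\KK$ occurs $\alpha(K)$ times.
  Thus we may reject $M$ unless $\alpha$ is nonnegative, its values
  sum to $m$, and the set system with $\alpha(K)$ copies of each $K$
  is a presentation of a loopless matroid $M'$ of rank $m$.  In that
  case $M^*$ is transversal if and only if $M^*=M'$.  Apply
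  Lemma~\ref{lem:list} to $M'$.  As before, we either reject $M$ or
  get the list $\KK'$ of nontrivial connected flats of $M'$.

  In a loopless matroid, a set is independent if and only if it has at
  most $r(K)$ elements in each nontrivial connected flat $K$.  Hence
  every basis of $M^*$ is a basis of $M'$ if and only if
  $r_{M^*}(K)\leq r_{M'}(K)$ for all $K$ in $\KK'$.  Likewise every
  basis of $(M')^*$ is a basis of $M$ if and only if
  $r_{(M')^*}(K)\leq r_M(K)$ for all $K$ in $\KK$.  These two tests
  decide whether $M^*=M'$.

  It remains to look for crowns in $M$ and, in the same way, in $M'$.
  For an element $x$, form a bipartite graph whose two sides are
  copies of $\{K\in\KK:x\in K\}$, with $K$ on the left adjacent to $G$
  on the right if $K\subseteq G$.  A chordless cycle of length at
  least $6$ gives sets that satisfy~(\ref{eq:crown}).  Conversely, a
  crown with common element $x$ gives such a cycle, through the flats
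  $\cl(K_i)$ and $\cl(K_i\cup K_{i+1})$.  Such a cycle exists if and
  only if, for some induced path $a,b,c,d$, the vertices $a$ and $d$
  remain connected after deleting $b$, $c$, and all their neighbors
  other than $a$ and $d$.  This can be checked in polynomial time.
\end{proof}

The behavior seen in Example 4 does occur in $\TT$, and it can be used
to encode stable sets in graphs.

\begin{thm}\label{thm:hard}
  It is coNP-hard to decide, given a presentation of a transversal
  matroid $M$, whether all minors of $M$ are transversal.
\end{thm}

\begin{proof}
  Let $G$ be a simple graph with vertex set $V$, with $q\geq 1$ edges,
  and with no isolated vertices, and let $k\geq 3$.  It is NP-hard to
  distinguish the case in which $G$ has a stable set of size $k$ from
  the case in which all stable sets have size at most $k-3$: take
  three disjoint copies of an instance of the stable set problem.  We
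  construct a matroid $M$ that is in $\TT$ in the second case but not
  in the first.

  Set $r=3q+k-1$.  For each edge $e$, let $V_e$ be the set of vertices
  that are not ends of $e$, and let $X_e$ be the union of three
  disjoint sets $X_{e1},X_{e2},X_{e3}$, each consisting of $r$ new
  elements.  Let $E$ be the union of $V$ and the sets $X_e$.  For $a$
  in $[3]$, set
  $$H_{ea}=V_e\cup(X_e-X_{ea})\qquad\text{and}\qquad
  L_{ea}=V_e\cup X_{ea}.$$
  Let $M$ be presented by the $3q$ sets $E-H_{ea}$ and $k-1$ copies of
  $E$.

  The elements of $X_{ea}$ are in all sets of the presentation except
  the two sets $E-H_{eb}$ with $b\ne a$.  It follows that $M$ has rank
  $r$, and that $H_{ea}$ and $L_{ea}$ are cyclic flats of ranks $r-1$
  and $r-2$.  The set $V$ is independent, since each edge provides
  three sets that contain both of its ends.  As in the proof of
  Lemma~\ref{lem:few}, each cyclic flat is an intersection of
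  complements of sets in the presentation.  Any such intersection
  other than $E$ and the sets $H_{ea}$ and $L_{ea}$ is a subset of
  $V$, so the only other cyclic flat is $\emptyset$.

  Fix an independent set $Y$ of $M$.  Call a flat $F$ of $M$ that
  contains $Y$ \emph{relevant} if $F-Y$ is cyclic in $M/Y$, that is,
  if all isthmuses of $M|F$ are in $Y$.  Removing the isthmuses from a
  flat leaves a cyclic flat, so each relevant flat other than $\cl(Y)$
  and $E$ has one of the following forms:
  \begin{itemize}
  \item[(i)] $L_{ea}$, where $Y\subseteq L_{ea}$;
  \item[(ii)] $H_{ea}$, where $Y\subseteq H_{ea}$;
  \item[(iii)] $L_{ea}\cup y$, where $Y-L_{ea}=\{y\}$ and
    $y\notin X_e$.
  \end{itemize}
  Conversely, all of these sets are relevant flats.  Let $\RR_e$ be
  the set of hyperplanes of types (ii) and (iii) that arise from the
  edge $e$.  Type (ii) requires $Y\subseteq V_e\cup X_e$ and type
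  (iii) requires the opposite, so $|\RR_e|\leq 3$.  The sets $\RR_e$
  are disjoint; let $\RR$ be their union.

  First let $Y$ be a stable set of $G$ of size $k$.  It contains at
  most one end of each edge, so $|\RR_e|=3$ for all $e$.  Thus $M/Y$
  has $3q$ cyclic hyperplanes.  Its rank is $3q-1$, so it is not
  transversal.

  Now assume that all stable sets have size at most $k-3$.  To show
  that $M$ is in $\TT$, it suffices to show that $M/Y$ is transversal
  for an arbitrary independent set $Y$.  The key point is the
  following claim.
  \begin{quote}
    \emph{If a flat $F$ lies in exactly $p$ members of $\RR$, then
      $r(F)+p\leq r$.}
  \end{quote}
  This is clear for $p\leq 2$, so assume $p\geq 3$.  Let $S$ be the
  set of edges $e$ for which some member of $\RR_e$ contains $F$.  If
  $S=\{e\}$, then $F$ lies in the intersection of the three members of
  $\RR_e$, which is $V_e$ or $V_e\cup y$.  Then
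  $r(F)\leq|V|\leq 2q\leq r-3$, as needed.  Assume $|S|\geq 2$.  For
  each $e$ in $S$, at most one element of $F$ is outside
  $V_e\cup X_e$.  Applying this to two edges of $S$ gives
  $|F-V|\leq 2$.  It also follows that no edge of $S$ has both ends in
  $F$.  Thus $F\cap V$ induces at most $q-|S|$ edges, and removing one
  end of each leaves a stable set, so $|F\cap V|\leq k-3+q-|S|$.
  Therefore
  $$r(F)+p\leq\bigl(k-1+q-|S|\bigr)+3|S|\leq k-1+3q=r,$$
  which proves the claim.

  The claim for $\cl(Y)$ gives $|\RR|\leq r-|Y|$.  Add copies of
  $\cl(Y)$ to $\RR$ to get a list of exactly $r-|Y|$ flats.  By the
  claim, each flat $F$ that contains $Y$ lies in at most $r-r(F)$
  members of this list.  Equality holds if $F$ is relevant.  This is
  immediate for $\cl(Y)$, for $E$, and for the members of $\RR$, and a
  flat $L_{ea}$ of type (i) lies in the two members $H_{eb}$ of
  $\RR_e$ with $b\ne a$.  A set lies in a member of the list if and
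  only if its closure does, so, by Lemma~\ref{lem:pres}, the
  complements of the flats in the list form a presentation of $M/Y$.
\end{proof}

Theorem~\ref{thm:tutte} settles the complexity of the Tutte polynomial
for the minor-closed classes of transversal matroids that are also
dual-closed.  We have not settled it for the others.  In particular,
we do not know whether there is a polynomial-time algorithm on every
minor-closed subclass of $\TT$ that omits the bicircular matroid of
some planar graph.

\end{document}
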